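\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\qstar}{q^{*}}

\begin{document}

\title{Public goods in networks with constraints on sharing:\\
a short proof of equilibrium existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gerke, Gutin, Hwang and Neary proved that a public goods game on a network has a
\emph{specialised} pure strategy Nash equilibrium even when each individual can
share with only a fixed number of neighbours. This note gives a simpler proof.
We number the links and let everyone share along their lowest-numbered links.
Individuals then decide in turn whether to provide, starting with those whose
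sharing reaches the highest number. One inequality shows that nobody regrets
their decision.
\end{abstract}

\section{Introduction}

When a good can be shared between friends, everyone hopes that a friend will pay
for it. \citet{BK}, hereafter BK, showed that on any network this tension can be
resolved by \emph{specialisation}: the members of a maximal independent set
provide, and everybody else free rides.

\citet{GGHN}, hereafter GGHN, added a constraint on sharing. Each individual has
a capacity, and must \emph{nominate} that many neighbours to benefit from
whatever she provides. Their main result, Theorem~1 of that paper, is that a
specialised equilibrium still exists for every network and all capacities. The
difficulty is that nominations need not be mutual. An individual who has been
left without the good will provide it, and may then be obliged to offer it to
another provider, who now wants to stop.

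GGHN overcome this by an induction on the number of individuals, with two cases.
If somebody can share with all her neighbours, they remove her and those
neighbours, solve the smaller problem, and then repair its solution by adding
links for the providers who now have too few. If nobody can, they delete links
until somebody can, and check that a solution for the thinner network also
solves the original one.

In this note we fix all nominations at the outset. Think of each link as having
a length, and let everyone nominate their nearest neighbours. Call the distance
to an individual's furthest nominee her \emph{radius}. If your radius is no
larger than mine and you nominate me, then I nominate you. So when individuals
decide in decreasing order of radius, a new provider never nominates an earlier
one: had she done so, she would have been nominated herself and would not be
providing. This replaces the induction, the two cases and the repair step, and
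the network is never modified.

We now relate the argument to earlier work. The theorem and the closing check of
payoffs are due to GGHN, and our first mover plays the part of the individual
whom their induction removes first. \citet{GNY} take the theorem from GGHN and
study uniqueness,\footnote{They also include a proof of existence in an
appendix, which we have not seen. Our comparison is with the proof in GGHN.} and
\citet{DGJNY} show that existence can fail in directed networks. Our tools are
familiar from other settings. Choosing greedily, largest radius first, is the
selection rule in the covering lemmas of Vitali and Besicovitch
\citep[Chapter~2]{Mattila}. Preferences derived from one ranking of all links are
known in matching theory as globally ranked pairs \citep{ALMO}. Once nominations
are fixed, specialised equilibria correspond to \emph{kernels} of a digraph
\citep{PP,HSXZ}, and our greedy step is an easy instance of the result of
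\citet{Duchet} that a digraph has a kernel if each directed cycle has a
reversible arc. What we add is the observation that nominating nearest neighbours
meets every capacity exactly and makes the greedy choice succeed. The proof
below invokes none of these results.

Section~\ref{sec:examples} illustrates the construction. Section~\ref{sec:main}
sets out the model and gives the proof. Section~\ref{sec:conclusion} concludes.

\section{Examples}\label{sec:examples}

Both examples use the binary version of the model, which GGHN call the Netflix
Game. An individual wants to buy an account exactly when no buyer nominates her.

\begin{example}[Nominations and order both matter]
Three individuals $h$, $i$ and $j$ form a triangle, and each has capacity $1$.
Suppose that $h$ nominates $i$, $i$ nominates $j$, and $j$ nominates $h$. No set
of buyers is then an equilibrium, since buyers and non-buyers would have to
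alternate around an odd cycle.

Instead, give the links $hi$, $ij$ and $jh$ the numbers $1$, $2$ and $3$, and
let each individual use her lowest-numbered link. Now $h$ and $i$ nominate each
other and have radius $1$, while $j$ nominates $i$ and has radius $2$. In the
order $j,h,i$, first $j$ buys, then $h$ buys, and then $i$ free rides. This is
an equilibrium. The order $i,h,j$, which ignores the radii, fails: both $i$ and
$j$ buy, although $j$ nominates $i$.
\end{example}

\begin{example}[Two neighbours who both buy]
This network comes from Example~2 of GGHN. Individuals $I$ and $J$ are linked,
$I$ has two further neighbours $i_1,i_2$, and $J$ has two further neighbours
$j_1,j_2$. All capacities are $2$. Number the links $Ii_1$, $Ii_2$, $Jj_1$,
$Jj_2$, $IJ$ from $1$ to $5$. The individuals $J,j_2,j_1,I,i_2,i_1$ have radii
$4,4,3,2,2,1$, and when they decide in this order only $J$ and $I$ buy. GGHN
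point out that their own procedure misses this equilibrium.
\end{example}

\section{Public goods with sharing constraints}\label{sec:main}

\subsection{The model}

The players are the $n$ vertices of a finite, simple, undirected graph
$G=(V,E)$. Player $i$ has neighbourhood $N_G(i)$ and capacity
$\kappa(i)\in\{0,1,2,\dots\}$, and we write $k_i=\min\{\kappa(i),|N_G(i)|\}$.
She chooses an action $x_i\in X=\{0,1,\dots,\bar x\}$ and a set of nominees
$m_i\subseteq N_G(i)$ with $|m_i|=k_i$. Her utility is
\begin{equation}\label{eq:utility}
U_i=f(x_i+y_i)-cx_i,\qquad\text{where } y_i=\sum_{j\,:\,i\in m_j}x_j .
\end{equation}
Here $c>0$, and $f$ is a real function on the non-negative integers for which
some $\qstar\in X$ satisfies
\begin{equation}\label{eq:assumption}
\qstar \text{ maximises } f(x)-cx \text{ on } X,\quad\text{and}\quad
f(x)-cx \text{ is non-increasing for } x\ge\qstar .
\end{equation}

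\subsection{Existence of a specialised equilibrium}

We recall two definitions from GGHN.

\begin{definition}
A pure strategy Nash equilibrium is \emph{specialised} if $x_i\in\{0,\qstar\}$
for every player $i$.
\end{definition}

\begin{definition}
A \emph{$DP$-Nash subgraph} of $G$ is a spanning bipartite subgraph, with partite
sets $D$ and $P$, in which each $i\in D$ has degree $k_i$ and no vertex of $P$ is
isolated.
\end{definition}

The following statement covers both Theorem~1 of GGHN and the graph-theoretic
claim on which their proof rests.

\begin{theorem}[GGHN]\label{thm:main}
For every graph $G$ and capacity function $\kappa$, the graph has a $DP$-Nash
subgraph, and the game given by \eqref{eq:utility} and \eqref{eq:assumption} has
a specialised pure strategy Nash equilibrium.
\end{theorem}

\begin{proof}
Number the edges from $1$ to $|E|$ in any way, and write $\ell(ij)$ for the
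number of edge $ij$. Let each player $i$ nominate along her $k_i$ lowest-numbered
edges, and let her radius $r_i$ be the highest number she uses ($r_i=0$ if
$k_i=0$). Thus, for every edge $ij$,
\[
i \text{ nominates } j \iff \ell(ij)\le r_i .
\]
Name the players $1,\dots,n$ so that $r_1\ge\dots\ge r_n$. Visit them in this
order, placing a player in $P$ if someone already in $D$ nominates her, and in
$D$ otherwise.

By construction, every member of $P$ is nominated by a member of $D$. We claim
that no member of $D$ is. Take $i<j$, both in $D$. Then $i$ does not nominate
$j$, or $j$ would be in $P$. Nor does $j$ nominate $i$, for then
\[
\ell(ij)\le r_j\le r_i
\]
and $i$ would nominate $j$. This proves the claim, so the edges from the members
of $D$ to their nominees form a $DP$-Nash subgraph.

Finally, let those in $D$ provide $\qstar$ and those in $P$ provide $0$. A
player's own nominations do not affect her utility, so only actions need
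checking. If $i\in D$, then $y_i=0$ and $\qstar$ is optimal by
\eqref{eq:assumption}. If $i\in P$, then $y_i\ge\qstar$, so
$U_i=[f(x_i+y_i)-c(x_i+y_i)]+cy_i$ is non-increasing in $x_i$ by
\eqref{eq:assumption}, and $0$ is optimal.
\end{proof}

Two further facts can be read off the proof. First, the numbering was arbitrary.
So for \emph{any} strict ranking of the links, say by strength of friendship,
there is a specialised equilibrium in which every individual nominates her
closest friends.

Second, the construction takes time $O(n+|E|)$. One scan of the edges in
increasing order gives all nominations and radii. The radii are integers between
$0$ and $|E|$, so they can be bucket sorted. The final pass need only mark the
nominees of each player who joins $D$.

\section{Conclusion}\label{sec:conclusion}

With unconstrained sharing, individuals can reach a specialised equilibrium by
deciding one at a time, in any order. We have shown that with constraints they
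can still do so, provided that everyone nominates according to a common ranking
of the links and those with the largest radius decide first.

This note concerns existence only. Theorem~2 in the arXiv version of GGHN is a
separate statement on efficiency. It says that if $\kappa\le\kappa'$, then the
smallest set $D$ of a $DP$-Nash subgraph for $\kappa'$ is no larger than the
largest for $\kappa$. As stated, it needs a further hypothesis. Take a star with
three leaves whose centre has capacity $2$. If the leaves have capacity $0$, then
$D$ must consist of the centre and one leaf. If they have capacity $1$, then $D$
must consist of all three leaves. Theorem~\ref{thm:main} is unaffected by this
example.

\end{document}
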